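\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{chunk}[theorem]{}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\newcommand{\V}{\mathrm{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lend}{\mathord{\vdash}}
\newcommand{\rend}{\mathord{\dashv}}

\title{Support varieties and the undecidability of central elements}
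\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briggs, Grifo and Pollitz showed that a nonzero radical element of degree two in the homotopy Lie algebra of a local ring $R$ determines a hyperplane containing the cohomological support variety $\V_R(R)$. They expected every such hyperplane to arise in this way. We disprove this over every field, using a Koszul algebra of length sixteen. We then show that it is undecidable whether the homotopy Lie algebra of a graded artinian algebra has a nonzero central element of degree two. In characteristic zero the same holds for radical elements. Consequently, no algorithmically checkable structure can replace embedded deformations in Avramov's problem on central elements. Finally, we construct a flat family in which a nonzero central element of degree two exists exactly when the parameter is not a root of unity.
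\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a local ring with residue field $k$ and minimal Cohen presentation $\widehat R=Q/I$. The homotopy Lie algebra $\pi^*(R)$ is a graded Lie algebra whose universal envelope is $\Ext_R(k,k)$. It is infinite dimensional unless $R$ is complete intersection, and a long-standing aim has been to read its structure from the equations of $R$. Particular attention has gone to the elements $z\in\pi^2(R)$ that are \emph{central}, meaning $\ad(z)=0$, or \emph{radical}, meaning that $\ad(z)$ is nilpotent. Avramov and Halperin \cite{AH} proved that all of $\pi^2(R)$ is radical only for complete intersections.

Each of the following conditions implies the next; see \cite{Avr89,Iye,BGP24}.
\begin{enumerate}
\item[(a)] $R$ has an embedded deformation.
\item[(b)] The conormal module $I/I^2$ has a nonzero free summand.
\item[(c)] $\pi^2(R)$ contains a nonzero central element.
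\item[(d)] $\pi^2(R)$ contains a nonzero radical element.
\item[(e)] The cohomological support variety $\V_R(R)$ lies in a hyperplane.
\end{enumerate}
Avramov \cite[Problem 4.3]{Avr89} asked whether (c) implies (a). The implication from (d) to (e) is due to Briggs, Grifo and Pollitz \cite[Theorem 3.1]{BGP24}. More precisely, they embed the space $\rad^2(\pi^*(R))$ of radical elements of degree two into the space of linear forms vanishing on $\V_R(R)$. In \cite[Remark 3.8]{BGP24} they predict a positive answer to the following question.

\begin{question}\label{q1}
Does every linear form vanishing on $\V_R(R)$ come from a radical element of $\pi^2(R)$?
\end{question}

The answer is positive for rings defined by monomials \cite{BGP25}. Our first result shows that it is negative in general, even for Koszul algebras, where Avramov's problem has a positive solution by work of L\"ofwall \cite{Lof94}.

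\begin{introthm}\label{thmA}
Over every field there is a Koszul algebra $R$ with Hilbert series $1+8t+7t^2$ such that $\V_R(R)$ is a hyperplane and $\rad^2(\pi^*(R))=0$.
\end{introthm}

The maximal ideal of this ring has cube zero. This is optimal, since Question~\ref{q1} has a positive answer for Golod rings by \cite[Theorem 4.1]{BGP24}. There are also Gorenstein counterexamples, and the discrepancy can be arbitrarily large; see Corollary~\ref{cor_more}.

Part of the appeal of Avramov's problem and of Question~\ref{q1} is that a positive answer would replace infinitely many bracket relations by a finite piece of data. For example, (b) and (e) can be tested by machine. Theorem~\ref{thmA} rules out (e) as a criterion for (d), and a counterexample to Avramov's problem, found with Walker, is announced in \cite{BGP25}. One may still hope that a better criterion exists.

\begin{question}\label{q2}
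Is there any effective criterion for $\pi^2(R)$ to contain a nonzero central, or radical, element?
\end{question}

Our main theorem says that there is none for central elements, and in characteristic zero none for radical elements.

\begin{introthm}\label{thmB}
Fix a field $k$. From a Turing machine $\mathcal T$ one can compute a presentation, over the prime field, of a standard graded $k$-algebra $R$ with $R_4=0$ such that:
\begin{enumerate}
\item $\V_R(R)$ lies in a hyperplane;
\item $\pi^2(R)$ contains a nonzero central element if and only if $\mathcal T$ does not halt on the blank tape;
\item if $k$ has characteristic zero, then $\rad^2(\pi^*(R))\neq0$ if and only if $\mathcal T$ does not halt on the blank tape.
\end{enumerate}
In particular, condition {\rm(c)} is undecidable, and in characteristic zero so is {\rm(d)}.
\end{introthm}

The theorem shows that the presentations satisfying (c) are not even recursively enumerable. Suppose one weakens the notion of an embedded deformation to any finitely described structure that an algorithm can verify. If this structure implies (c), then some artinian algebra satisfies (c) without possessing it.

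The same method shows that the center is not governed by polynomial conditions on the multiplication table, even among algebras of a fixed length.

\begin{introthm}\label{thmC}
There is a flat family of standard graded $k$-algebras $R_\lambda$, for $\lambda\in k^\times$, with Hilbert series $1+9t+20t^2+12t^3$ and the following properties.
\begin{enumerate}
\item $\pi^2(R_\lambda)$ contains a nonzero central element if and only if $\lambda$ is not a root of unity.
\item In characteristic zero the radical elements of $\pi^2(R_\lambda)$ are the central ones. In positive characteristic they form a line for every $\lambda$.
\item Every $R_\lambda$ satisfies {\rm(e)}, and none satisfies {\rm(b)}.
\end{enumerate}
\end{introthm}

Thus (c) and (d) are not constructible conditions over $\mathbb C$. The algebra $R_2$ over $\mathbb Q$ satisfies (c) but not (b), so it is also an explicit counterexample to Avramov's problem. In positive characteristic $R_1$ satisfies (d) but not (c), so radical elements of degree two need not be central; compare \cite[Remark 3.7]{BGP24}. We do not determine whether (d) is decidable in positive characteristic, or whether it implies (c) in characteristic zero.

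All our examples are trivial extensions, whose homotopy Lie algebras were described by L\"ofwall \cite{Lof85}. Roos \cite{Roos} used that description, over a skew-commutative base whose Ext algebra is a tensor product of two free algebras, to exhibit Ext algebras that are not finitely generated. We use commutative bases of the same kind. Undecidability for graded algebras and rational homotopy goes back to Anick \cite{Ani}, and flat families with infinitely many Poincar\'e series were found by Fr\"oberg, Gulliksen and L\"ofwall \cite{FGL}. Our encoding of machines by words follows Post \cite{Post}. The new ingredient is Theorem~\ref{dictionary}, which controls the center, the radical and the support variety by a single matrix. The center and radical depend on this matrix over a product of free algebras, whereas the support can be bounded using only its images over Clifford algebras.

Section~\ref{s_background} collects background, and Section~\ref{s_trivial} treats trivial extensions. In Section~\ref{s_hyperplane} we give the basic construction and prove Theorem~\ref{thmA}. Theorems~\ref{thmB} and~\ref{thmC} are proved in Sections~\ref{s_undecidable} and~\ref{s_family}.

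\section{Notation and background}\label{s_background}

\subsection{Fixed notation}
Throughout, $k$ is a field and $(-)^\vee$ is $k$-linear duality. An \textbf{artinian algebra} is a finite dimensional commutative local $k$-algebra with residue field $k$. Modules over artinian algebras are finitely generated. A \textbf{minimal presentation} is an isomorphism $R\cong Q/I$, where $(Q,\m)$ is a power series ring over $k$ and $I\subseteq\m^2$. For graded algebras we also use the corresponding polynomial presentation.

\subsection{The homotopy Lie algebra}\label{ss_lie}
We refer to \cite[Section 10]{Avr98} for the following facts. The Yoneda algebra $\E(R)=\Ext_R(k,k)$ is the universal envelope of the graded Lie subalgebra $\pi^*(R)\subseteq\E(R)$, which lives in degrees $\geqslant1$. Both are contravariant in $R$ and inherit any grading of $R$. There are natural isomorphisms
\[
\pi^2(R)\cong(I/\m I)^\vee\quad\text{and}\quad \pi^*(R\otimes_kR')\cong\pi^*(R)\times\pi^*(R')\,.
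\]
For each $R$-module $M$, composition makes $\Ext_R(M,k)$ a left $\E(R)$-module. By \cite{Iye}, the image of the map
\[
\Hom_R(I/I^2,R)\longrightarrow\Hom_R(I/I^2,k)\cong\pi^2(R)
\]
consists of central elements.

\subsection{Cohomological support}\label{ss_support}
Let $E$ be the Koszul complex on minimal generators $f_1,\dots,f_n$ of $I$, and let $\mathcal S=k[\chi_1,\dots,\chi_n]$ be its ring of cohomology operators. For an $R$-module $M$ the $\mathcal S$-module $\Ext_E(M,k)$ is finitely generated, and $\V_R(M)$ is its support. This is compatible with extending the field $k$. When $k$ is algebraically closed and $M\ne0$, \cite[Theorem 5.2.4]{Pol} identifies $\V_R(M)$ with the closed cone
\[
\{[f]\in I/\m I\mid [f]=0\ \text{ or }\ \pd_{Q/(f)}M=\infty\}\,.
\]
The condition does not depend on the representative $f$.

\subsection{Linear matrices}\label{ss_koszul}
Let $A$ be a commutative Koszul algebra with basis $\{a_i\}$ of $A_1$. Let $U$ be its quadratic dual, generated by the dual basis $\{\alpha_i\}$. A \textbf{linear matrix} over $U$ is a matrix $X=\sum\alpha_iX_i$, where the $X_i$ have entries in $k$.

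By the definition of the quadratic dual, $m\times m$ matrices $X_i$ satisfy the relations of $A$ if and only if $X^2=0$. In that case they make the space $N=k^m$ of column vectors into an $A$-module. Tensoring $N$ with Priddy's resolution of $k$ \cite{Pri} and dualizing gives the complex $U^m$ of row vectors, with differential $u\mapsto uX$. Hence
\begin{equation}\label{e_bgg}
\Ext_A(N,k)\cong \mathrm H(X):=\{u\in U^m\mid uX=0\}/U^mX\,.
\end{equation}
This isomorphism is natural in $N$, and compatible with connecting homomorphisms up to sign.

\section{Trivial extensions}\label{s_trivial}

In this section $P$ is an artinian algebra, $M$ is a $P$-module, and $R=P\ltimes M$ is the trivial extension. We grade $R$ by \textbf{weight}, with $P$ in weight $0$ and $M$ in weight $1$. The retraction $R\to P$ identifies $\E(P)$ and $\pi^*(P)$ with the weight zero parts of $\E(R)$ and $\pi^*(R)$.

The next result is due to L\"ofwall \cite{Lof85}; see also \cite[Section 1]{Roos}. We include a proof because we need the precise form of the adjoint action.

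\begin{proposition}\label{lofwall}
Let $W$ be the weight one part of $\pi^*(R)$. The subalgebra of $\E(R)$ generated by $W$ is the tensor algebra $T(W)$, and multiplication gives a bijection $T(W)\otimes_k\E(P)\to\E(R)$. There is an isomorphism $s\colon\Ext_P(M,k)\to W$ of degree one such that
\[
[z,s(e)]=s(ze)\quad\text{for all } z\in\pi^2(P)\text{ and } e\in \Ext_P(M,k)\,.
\]
\end{proposition}

\begin{proof}
Let $K$ be the universal envelope of the positive weight part of $\pi^*(R)$. Its weight one part is $W$. The Poincar\'e--Birkhoff--Witt theorem gives $\E(R)=K\otimes_k\E(P)$, so $\E(R)$ is a free right $\E(P)$-module. Therefore, as $N$ ranges over $P$-modules, the map
\[
\E(R)\otimes_{\E(P)}\Ext_P(N,k)\longrightarrow\Ext_R(N,k)
\]
is a morphism of cohomological functors. It is bijective for $N=k$, and hence for every $N$ by induction on length.

Taking $N=P$ gives $\Ext_R(P,k)\cong K$. Under this isomorphism $K$ acts by left multiplication and $z\in\pi^2(P)$ acts by $\ad(z)$, since $zy\otimes1=[z,y]\otimes1$ for $y\in K$. Taking $N=M$ gives $\Ext_R(M,k)\cong K\otimes_k\Ext_P(M,k)$.

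Right multiplication by the class of $0\to M\to R\to P\to0$ is an $\E(R)$-linear isomorphism $\Ext_R(M,k)\to\Ext^{>0}_R(P,k)$. We obtain an isomorphism of left $K$-modules
\[
K\otimes_k\Ext_P(M,k)\longrightarrow K^{>0}\,.
\]
Its weight one component is the required map $s$. It also shows that $K^{>0}$ is the free left $K$-module on $W$, and so $K=T(W)$ by induction on weight.
\end{proof}

\begin{lemma}\label{free}
Let $W$ be a graded vector space of dimension at least two. Let $u\in W^{\otimes l}$ be nonzero of even degree, with $l\geqslant1$. Then there is $w\in W$ such that $\ad(u)^j(w)\ne0$ in $T(W)$ for all $j$.
\end{lemma}

\begin{proof}
Order a homogeneous basis of $W$, and order words of equal length lexicographically. Let $v$ be the largest word occurring in $u$, and let $w$ be a basis element other than the first letter of $v$. We have
\[
\ad(u)^j(w)=\sum_{i=0}^j(-1)^i\binom ji\,u^{j-i}wu^i\,.
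\]
The largest word in $u^{j-i}wu^i$ is $v^{j-i}wv^i$. Since $vw\neq wv$, these words are strictly monotone in $i$. The largest of them therefore has $i=0$ or $i=j$, and it cannot cancel.
\end{proof}

\begin{theorem}\label{center}
Assume that $M$ is not free.
\begin{enumerate}
\item There is an inclusion $\rad^2(\pi^*(R))\subseteq\rad^2(\pi^*(P))$.
\end{enumerate}
Suppose that $z\in\pi^2(P)$ is central in $\pi^*(P)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The element $z$ is central in $\pi^*(R)$ if and only if $z\Ext_P(M,k)=0$.
\item In characteristic zero, $z$ is radical in $\pi^*(R)$ if and only if it is central there.
\item In characteristic $p>0$, $z$ is radical in $\pi^*(R)$ if and only if it acts nilpotently on $\Ext_P(M,k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition~\ref{lofwall} throughout. As $P$ is artinian and $M$ is not free, $W$ is infinite dimensional.

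(1) Suppose that the highest weight component $u$ of a nonzero element $y\in\pi^2(R)$ has weight $l\geqslant1$. Then $u\in W^{\otimes l}$. For $w$ as in Lemma~\ref{free}, the component of $\ad(y)^j(w)$ of weight $jl+1$ is $\ad(u)^j(w)\neq0$, so $y$ is not radical. Thus every radical element lies in $\pi^2(P)$, and it remains radical in the subalgebra $\pi^*(P)$.

(2) The derivation $\theta=\ad(z)$ vanishes on $\E(P)$, and $\E(R)$ is generated by $\E(P)$ and $W$. So $\theta=0$ if and only if $\theta(W)=0$.

(3) Suppose that $z$ is radical but not central. Then $\theta$ is nilpotent and nonzero on $W$. Choose a homogeneous $w\in W$ with $v=\theta(w)\neq0$ and $\theta(v)=0$. A nilpotent operator on an infinite dimensional space has infinite dimensional kernel, so there is a homogeneous $y\in W$, independent of $v$, with $\theta(y)=0$. The Leibniz rule gives
\[
\theta^j\bigl(\ad(w)^j(y)\bigr)=j!\,\ad(v)^j(y)\,.
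\]
The word $v^jy$ occurs on the right with coefficient $j!\neq0$. As $\ad(w)^j(y)$ lies in $\pi^*(R)$ and $j$ is arbitrary, this is a contradiction.

(4) If $z$ is radical then $\theta$ is nilpotent on $W$. Conversely, if $\theta^{p^j}(W)=0$, then $\theta^{p^j}$ is a derivation vanishing on generators of $\E(R)$, and so it is zero.
\end{proof}

We turn to supports. Let $P=Q_0/I_0$ be a minimal presentation. Sending variables $y_1,\dots,y_m$ to minimal generators of $M$ gives a minimal presentation $R=Q/I$ with $Q=Q_0[\![y_1,\dots,y_m]\!]$. The space $I/\m I$ is graded by weight, and its weight zero part is $I_0\otimes_{Q_0}k$.

\begin{proposition}\label{support}
The projection $I/\m I\to I_0\otimes_{Q_0}k$ maps $\V_R(R)$ into $\V_P(P\oplus M)$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed, and use \ref{ss_support}. For $c\in k^\times$ the automorphism $y_i\mapsto cy_i$ of $Q$ preserves $I$, and hence preserves $\V_R(R)$. Since $\V_R(R)$ is closed, it contains the weight zero component $[f]$ of each of its points. We choose the representative $f$ in $I_0$.

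Suppose that $[f]\notin\V_P(P\oplus M)$. Then $[f]\ne0$, and $R$ has finite projective dimension over $B=Q_0/(f)$. Set $B'=Q/(f)=B[\![y_1,\dots,y_m]\!]$. The $B'$-module $B'\otimes_BR$ has finite projective dimension, and its Koszul complex on the elements $y_i\otimes1-1\otimes y_i$ resolves $R$. Hence $\pd_{B'}R<\infty$, contradicting $[f]\in\V_R(R)$.
\end{proof}

\section{Hyperplanes that are not radical}\label{s_hyperplane}

\begin{construction}\label{basic}
Let $A$ be a finite tensor product of algebras of the form $k[a_1,\dots,a_e]/(a_1,\dots,a_e)^2$ with $e\geqslant2$. It is Koszul. Its quadratic dual $U$ is generated by \textbf{letters} $\alpha_i$, dual to the variables $a_i$ of $A$, and the only relations say that letters from different factors anticommute. Set
\[
P=A[x]/(x^2)\,.
\]
Let $X$ and $Y$ be linear $m\times m$ matrices over $U$ such that
\[
X^2=0\quad\text{and}\quad XY+YX=0\,.
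\]
Let $N$ be the $A$-module defined by $X$, and assume that $N$ is not free. We make $M=N\oplus xN$ into a $P$-module by letting $a_i$ act as $X_i+xY_i$. This action is well defined, because it commutes with $x$ and its matrix $\left(\begin{smallmatrix}X&0\\Y&X\end{smallmatrix}\right)$ has square zero. Define
\[
R(X,Y)=P\ltimes M\,.
\]
Finally, let $\chi\in\pi^2(P)$ be the image of a generator of $\pi^2(k[x]/(x^2))$. It is central in $\pi^*(P)$.
\end{construction}

Right multiplication by $Y$ induces an operator on the space $\mathrm H(X)$ of \eqref{e_bgg}. We write $\overline U$ for the quotient of $U$ obtained by making the square of each letter central.

\begin{theorem}\label{dictionary}
The algebra $R=R(X,Y)$ has the following properties.
\begin{enumerate}
\item $\rad^2(\pi^*(R))\subseteq k\chi$.
\item The element $\chi$ is central in $\pi^*(R)$ if and only if $\mathrm H(X)\,Y^2=0$.
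\item In characteristic zero, $\chi$ is radical if and only if it is central. In positive characteristic, it is radical if and only if $Y$ acts nilpotently on $\mathrm H(X)$.
\item If $Y$ is nilpotent as a matrix over $\overline U$, then $\V_R(R)$ lies in a hyperplane.
\end{enumerate}
\end{theorem}

\begin{proof}
The Ext algebra of each factor of $A$ is a tensor algebra on at least two generators of degree one. Lemma~\ref{free} and \ref{ss_lie} therefore give $\rad^2(\pi^*(P))=k\chi$. As $M/xM=N$ is not free, neither is $M$, and (1) follows from Theorem~\ref{center}.

By the same theorem, (2) and (3) follow once we identify $\Ext_P(M,k)$ with $\mathrm H(X)$ in such a way that $\chi$ acts in each degree as a nonzero multiple of $Y^2$.

Let $G$ be the minimal free resolution of $M$ over $P$. Since $P$ and $M$ are free over $k[x]/(x^2)$, the complex $F=G/xG$ is the minimal free resolution of $N$ over $A$. Choosing bases, write $G=F\oplus xF$ with differential $\partial+x\delta$, where $\delta\colon F\to F$ is $A$-linear and $\partial\delta+\delta\partial=0$. Over $A[x]$ we have
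\[
(\partial+x\delta)^2=x^2\delta^2\,,
\]
so $\delta^2$ is the Eisenbud operator on $G$ associated with $P=A[x]/(x^2)$.

Eisenbud operators commute up to homotopy with all maps of free complexes \cite[Section 1]{Eis}. The operator therefore acts on $\Ext_P(M,k)$ as left multiplication by its class in $\Ext_P^2(k,k)$. Computing with the tensor product of the resolutions of $k$ over $A$ and over $k[x]/(x^2)$ shows that this class spans $k\chi$. Thus, up to a nonzero scalar, $\chi$ acts on
\[
\Ext_P(M,k)=\Hom_A(F,k)=\Ext_A(N,k)
\]
as the square of $\Hom_A(\delta,k)$.

The sequence $0\to xF\to G\to F\to0$ consists of $A$-free resolutions of the terms of $0\to xN\to M\to N\to0$. So $\Hom_A(\delta,k)$ is, up to sign, the connecting homomorphism of this extension. In the model \eqref{e_bgg} the differential for $M$ is $(u,v)\mapsto(uX+vY,vX)$, and the connecting homomorphism is $v\mapsto vY$. This proves (2) and (3).

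For (4) we may assume that $k$ is algebraically closed. By Proposition~\ref{support} it suffices to show that $\V_P(P\oplus M)$ lies in the hyperplane of relations in which $x^2$ has coefficient zero. So let $f=x^2+g$, where $g$ is a quadratic relation of $A$, and let $B$ be the graded hypersurface ring defined by $f$. We must show that $P$ and $M$ have finite projective dimension over $B$.

The algebra $B$ is Koszul, and its quadratic dual $C$ is a graded Clifford algebra. It is generated by the $\alpha_i$ and an element $\xi$ dual to $x$, subject to $v^2=f(v)\xi^2$ for all $v$ of degree one. In particular $\xi$ anticommutes with each $\alpha_i$, the element $\xi^2$ is central, and $C$ is finite over $k[\xi^2]$. Each $\alpha_i^2$ is a multiple of $\xi^2$, so the natural map $U\to C$ factors through $\overline U$.

By \ref{ss_koszul}, $\Ext_B(M,k)$ is the homology of $C^m\oplus C^m$ under the differential
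\[
(u,v)\longmapsto(uX+vZ,\,vX)\,,\qquad\text{where } Z=Y+\xi\,.
\]
Here $Z^2=Y^2+\xi^2$, and $Y$ is nilpotent over $C$. So $Z$ is invertible over $C[\xi^{-2}]$. Over this ring the complex is exact: since $XZ=-ZX$, a cycle $(u,v)$ is the boundary of $(0,uZ^{-1})$. It follows that $\Ext_B(M,k)$ is a finitely generated torsion $k[\xi^2]$-module, and hence $\pd_BM<\infty$. The same argument, with $N=A$ and $Y=0$, gives $\pd_BP<\infty$.
\end{proof}

To prove Theorem~\ref{thmA} we choose a matrix that is nilpotent over $\overline U$ but not over $U$.

\begin{theorem}\label{example}
Let $R$ be the quotient of $k[x,a,b,y_0,\dots,y_4]$ by $(x^2)+(a,b)^2+(y_0,\dots,y_4)^2$ and the ten quadrics
\begin{gather*}
ay_0+xy_4\,,\quad ay_1-xy_0\,,\quad ay_2-xy_1\,,\quad ay_3\,,\quad ay_4-xy_3\,,\\
by_0-xy_2\,,\quad by_1\,,\quad by_2\,,\quad by_3-xy_0\,,\quad by_4\,.
\end{gather*}
Then $R$ is Koszul with Hilbert series $1+8t+7t^2$, the variety $\V_R(R)$ is a hyperplane in $\mathbb A_k^{29}$, and $\rad^2(\pi^*(R))=0$.
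\end{theorem}

\begin{proof}
We have $R=R(0,Y)$, where $A=k[a,b]/(a,b)^2$, $U=k\langle\alpha,\beta\rangle$, and
\[
Y=\begin{pmatrix}
0&\alpha&0&\beta&0\\
0&0&\alpha&0&0\\
\beta&0&0&0&0\\
0&0&0&0&\alpha\\
-\alpha&0&0&0&0
\end{pmatrix}.
\]
The Hilbert series of $P$ and $M$ are $(1+t)(1+2t)$ and $5(1+t)$, so that of $R$ is $(1+t)(1+7t)$. The minimal resolution of $M$ over $P$ is linear, because modulo $x$ it resolves $k^5$ over $A$. By Proposition~\ref{lofwall}, the cohomological and internal degrees agree on $\E(R)$, so $R$ is Koszul.

Let $e_0,\dots,e_4$ be the standard row vectors. Then
\[
e_0Y^3=(\alpha^2\beta-\beta\alpha^2)\,e_0\,.
\]
As $U$ is a domain, $Y$ does not act nilpotently on $\mathrm H(0)=U^5$. Parts (1)--(3) of Theorem~\ref{dictionary} give $\rad^2(\pi^*(R))=0$. Over $\overline U$, on the other hand, $e_0Y^3=0$. For each $i$ there is $j\leqslant2$ with $e_iY^j\in Ue_0$, so $Y^5=0$ over $\overline U$. By part (4), $\V_R(R)$ lies in a hyperplane.

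It remains to show that $\dim\V_R(R)\geqslant28$. Let $E$ be the graded Koszul complex on the $29$ quadrics defining $R$. Taking Euler characteristics of a minimal semifree resolution of $R$ over $E$, in each internal degree, gives
\[
\sum_{i,j}(-1)^i\dim_k\Tor^E_i(R,k)_j\,t^j=\frac{(1+t)(1+7t)(1-t)^8}{(1-t^2)^{29}}\,.
\]
The left side is the difference of the Hilbert series of $\Ext_E^{\rm even}(R,k)$ and $\Ext_E^{\rm odd}(R,k)$. These are finitely generated $\mathcal S$-modules supported in $\V_R(R)$, so the pole at $t=-1$ has order at most $\dim\V_R(R)$. On the right side that pole has order $28$.
\end{proof}

\begin{corollary}\label{cor_more}
Over every field:
\begin{enumerate}
\item for each $c\geqslant1$ there is an artinian Koszul algebra $S$ such that $\V_S(S)$ is a linear space of codimension $c$ and $\rad^2(\pi^*(S))=0$;
\item there is an artinian Gorenstein algebra $S$ such that $\V_S(S)$ lies in a hyperplane and $\rad^2(\pi^*(S))=0$.
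\end{enumerate}
\end{corollary}

\begin{proof}
Let $R$ be as in Theorem~\ref{example}. For (1) take $S=R^{\otimes c}$. Then $\pi^*(S)=\pi^*(R)^c$, and the K\"unneth formula for $\Ext_E(S,k)$ gives $\V_S(S)=\V_R(R)^c$.

For (2) take $S=R\ltimes R^\vee$. Over a hypersurface ring, finite projective dimension and finite injective dimension are equivalent, so $\V_R(R^\vee)=\V_R(R)$. As $R$ is not Gorenstein, $R^\vee$ is not free. Now apply Proposition~\ref{support} and Theorem~\ref{center}(1).
\end{proof}

\section{Undecidability of central elements}\label{s_undecidable}

From now on the algebra $A$ in Construction~\ref{basic} has two factors. We write $\Sigma$ and $\Sigma'$ for their sets of letters, and we fix letters $\alpha\in\Sigma$ and $\alpha'\in\Sigma'$.

\begin{construction}\label{gadget}
Let $\Phi$ be a linear $l\times m$ matrix over $U$ whose rows are linearly independent over $k$. We say that \textbf{the first row of $\Phi$ is dependent} if there is $u=(u_1,\dots,u_l)\in U^l$ with $u\Phi=0$ and $u_1\neq0$.

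Consider the column $\kappa=\left(\begin{smallmatrix}\alpha\\\alpha'\end{smallmatrix}\right)$ and the row $\nu=(\alpha',\alpha)$, which satisfy $\nu\kappa=0$. Let $\widetilde\Phi$ be the block diagonal matrix with blocks $\Phi,\kappa,\kappa$. Let $\Psi$ be the square linear matrix of size $l+4$ defined by
\[
(u,v,w)\Psi=(0,\,u_1\nu,\,v_1\nu)\qquad\text{for } (u,v,w)\in U^l\oplus U^2\oplus U^2\,.
\]
Then $\Psi\widetilde\Phi=0$ and $\Psi^3=0$. On $N=N_0\oplus N_1=k^{m+2}\oplus k^{l+4}$ set
\[
X=\begin{pmatrix}0&0\\\widetilde\Phi&0\end{pmatrix}\quad\text{and}\quad Y=\begin{pmatrix}0&0\\0&\Psi\end{pmatrix}.
\]
We have $X^2=XY=YX=0$. The module $N$ is annihilated by $A_2\ne0$, so it is not free. Define $R_\Phi=R(X,Y)$.

The module $M$ is graded, with components $N_0$, $N_1\oplus xN_0$ and $xN_1$. It is generated by $N_0$, because the rows of $\widetilde\Phi$ are linearly independent over $k$. Placing $N_0$ in degree one makes $R_\Phi$ a standard graded algebra that vanishes in degree four.
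\end{construction}

\begin{proposition}\label{dependent}
The support variety of $R_\Phi$ lies in a hyperplane. The space of central elements of $\pi^2(R_\Phi)$ is zero if the first row of $\Phi$ is dependent, and is $k\chi$ otherwise. In characteristic zero this space equals $\rad^2(\pi^*(R_\Phi))$. In positive characteristic $\rad^2(\pi^*(R_\Phi))=k\chi$.
\end{proposition}

\begin{proof}
With matrices acting on row vectors, $\mathrm H(X)=\coker\widetilde\Phi\oplus\ker\widetilde\Phi$. The matrix $Y$ acts as zero on the first summand and as $\Psi$ on the second. Since
\[
(u,v,w)\Psi^2=(0,0,u_1\alpha'\nu)
\]
and multiplication by a letter is injective on $U$, we have $\mathrm H(X)\,Y^2=0$ if and only if $u_1=0$ for all $u\in\ker\Phi$. As $Y^3=0$, every assertion now follows from Theorem~\ref{dictionary}.
\end{proof}

\begin{chunk}\label{signs}
When testing dependence, we may let the two alphabets commute instead of anticommute. To see this, let $D$ be the monoid algebra of $\Sigma^*\times(\Sigma')^*$. It has a basis of pairs of words $(w,w')$. Define linear bijections $\phi_0,\phi_1\colon D\to U$ by
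\[
\phi_i(w,w')=(-1)^{\binom{|w'|+i}{2}}\,ww'\,.
\]
Then $\phi_1(u)\gamma=\phi_0(u\gamma)$ for every $u\in D$ and every letter $\gamma\in\Sigma\cup\Sigma'$. So $\phi_1$, applied coordinatewise, identifies the kernel of a linear matrix over $D$ with its kernel over $U$.
\end{chunk}

\begin{construction}\label{machine}
Let $\mathcal T$ be a deterministic Turing machine with one tape, infinite to the right. Write $\Gamma$ for its tape alphabet, $\square\in\Gamma$ for the blank symbol, $q_0$ for the initial state, and $h$ for the halting state, which has no instructions. We say that $\mathcal T$ \textbf{halts} if, started on the first cell of the blank tape, it reaches $h$ without falling off the left end. The set of machines that do not halt is not recursively enumerable.

Let $\Sigma=\Gamma\sqcup\{\lend,\rend\}$. Let $\Omega$ consist of the states $q$ of $\mathcal T$, a copy $\widehat q$ of each of them, and one further symbol $s$. A \textbf{configuration} is a word in $\Sigma^*\Omega\Sigma^*$. We use the following rewriting rules:
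\begin{itemize}
\item $\square s\to s\square$ and $\lend s\to\lend q_0$;
\item $q\gamma\to\delta r$, if in state $q$ reading $\gamma$ the machine writes $\delta$, enters state $r$ and moves right;
\item $q\gamma\to\widehat r\delta$, if it does the same but moves left;
\item $\gamma\widehat r\to r\gamma$, for every state $r$ and every $\gamma\in\Gamma$.
\end{itemize}
At most one rule applies to a configuration, so each configuration has a well defined forward orbit. The orbit of $\lend\square^ns\rend$ passes through $\lend q_0\square^n\rend$. It then simulates $\mathcal T$ for as long as the head stays on the first $n$ cells, and it stops if the head leaves them.

Let $\Sigma'=\{\gamma'\mid\gamma\in\Sigma\}$ be a copy of $\Sigma$. For a word $w'$ in $\Sigma'$, let $\overline{w'}$ be the word in $\Sigma$ obtained by reversing it and removing the primes. Identify the basis vector $(w,w')e_q$ of $D^\Omega$ with the configuration $wq\overline{w'}$. Then left multiplication by $(w,w')$ sends a configuration $c$ to $wc\overline{w'}$, and configurations of length two are row vectors with linear entries. Let $\Phi$ be the matrix with the following rows:
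\begin{enumerate}
\item the configuration $s\rend$, which is the first row;
\item the difference $c-d$, for each rule $c\to d$;
\item the configuration $h\gamma$, for each $\gamma\in\Gamma$.
\end{enumerate}
Among the rows of types (2) and (3) we keep only a maximal subset that is linearly independent over $k$. This does not change the $D$-submodule they generate. None of them involves $s\rend$, so all the rows of $\Phi$ are linearly independent over $k$.
\end{construction}

\begin{lemma}\label{halting}
The first row of $\Phi$ is dependent if and only if $\mathcal T$ halts.
\end{lemma}

\begin{proof}
By \ref{signs} we may work over $D$. Call a configuration \emph{initial} if it contains $s\rend$, and \emph{final} if it contains $h\gamma$ for some $\gamma\in\Gamma$. The submodule $L$ generated by the rows other than the first is spanned over $k$ by the final configurations and the differences $c-d$, where $d$ is the successor of $c$. The first row is dependent exactly when $L$ contains a nonzero linear combination of initial configurations.

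If $\mathcal T$ halts, then for large $n$ the orbit of $c=\lend\square^ns\rend$ reaches a final configuration. Telescoping along the orbit shows that $c\in L$.

Suppose that $\mathcal T$ does not halt. Consider an initial configuration $c=w\square^ns\rend v$, where $w$ does not end in $\square$. Its orbit begins with the words $w\square^is\square^{n-i}\rend v$. If $w$ does not end in $\lend$, the orbit stops there. Otherwise it continues with words $wz\rend v$, where $z$ has length $n+1$, contains no end marker, and records a stage of the computation of $\mathcal T$. This description has two consequences.

First, the orbit contains no final configuration. Second, $c$ can be recovered from any configuration $d$ in its orbit. Indeed, if $d$ contains $s$, move $s$ to the right past the adjacent blanks. If not, let $z$ be the word between the two end markers nearest to the state symbol, one on each side, and replace $z$ by $\square^{|z|-1}s$.

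Call two configurations equivalent if their orbits meet. This is an equivalence relation, because successors are unique. Final configurations have no successors, so by the previous paragraph the class of $c$ contains no final configuration and no initial configuration other than $c$. Let $\varepsilon_c\colon D^\Omega\to k$ sum the coefficients of the configurations in this class. Then $\varepsilon_c(L)=0$, whereas on a linear combination of initial configurations $\varepsilon_c$ returns the coefficient of $c$. Since $c$ was arbitrary, $L$ contains no nonzero such combination.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $R=R_\Phi$, with $\Phi$ as in Construction~\ref{machine}. The multiplication table of $R$ has entries in the prime field and is computed directly from $\mathcal T$. Since $R_4=0$, a presentation is obtained from it by linear algebra in degrees at most four. The three assertions follow from Proposition~\ref{dependent} and Lemma~\ref{halting}.
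\end{proof}

\section{Central elements in a family}\label{s_family}

Let $A=k[a,b]/(a,b)^2\otimes_kk[a',b']/(a',b')^2$, with letters $\Sigma=\{\alpha,\beta\}$ and $\Sigma'=\{\alpha',\beta'\}$. For $\lambda\in k^\times$ set
\[
\Phi_\lambda=\begin{pmatrix}\beta&\beta\\\beta'&\lambda\beta'\\\alpha-\alpha'&0\\0&\alpha-\lambda\alpha'\end{pmatrix}
\qquad\text{and}\qquad R_\lambda=R_{\Phi_\lambda}\,.
\]
The multiplication table of $R_\lambda$ is polynomial in $\lambda$, so these algebras are the fibers of a finite free $k[\lambda^{\pm1}]$-algebra. Their Hilbert series is
\[
(1+t)\bigl((1+2t)^2+t(4+8t)\bigr)=1+9t+20t^2+12t^3\,.
\]

\begin{lemma}\label{roots}
The first row of $\Phi_\lambda$ is dependent if and only if $\lambda$ is a root of unity.
\end{lemma}

\begin{proof}
We work over $D$, as in \ref{signs}. Let $\sigma$ be the automorphism of $D$ that fixes $\alpha,\beta$ and multiplies $\alpha',\beta'$ by $\lambda$. Set
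\[
Z=\{(u_1,u_2)\in D^2\mid u_1\beta+u_2\beta'\in D(\alpha-\alpha')\}\,.
\]
A pair $(u_1,u_2)$ extends to a vector annihilating the first column of $\Phi_\lambda$ if and only if it lies in $Z$. It extends to one annihilating both columns if and only if it lies in $Z\cap\sigma Z$.

The basis of $D$ is partitioned into chains
\[
\{(w\alpha^i,\,w'\alpha'^{\,n-i})\mid 0\leqslant i\leqslant n\}\,,
\]
where $w$ does not end in $\alpha$ and $w'$ does not end in $\alpha'$. Passing to $D/D(\alpha-\alpha')$ identifies the members of each chain, and the chains form a basis of this quotient. A chain has at most one member in $D\beta$, namely that with $i=0$, and at most one in $D\beta'$, namely that with $i=n$. It has both exactly when $w=v\beta$ and $w'=v'\beta'$ for some words $v$ and $v'$. Hence $Z$ has a basis consisting of the vectors
\[
\bigl((v,\,v'\beta'\alpha'^{\,n}),\ -(v\beta\alpha^n,\,v')\bigr)\,,\qquad v\in\Sigma^*,\ v'\in(\Sigma')^*,\ n\geqslant0\,.
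\]
These vectors have pairwise disjoint supports, and $\sigma$ multiplies their two coordinates by $\lambda^{|v'|+n+1}$ and $\lambda^{|v'|}$ respectively. Therefore $Z\cap\sigma Z$ is spanned by those with $\lambda^{n+1}=1$, each of which has nonzero first coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Proposition~\ref{dependent} and Lemma~\ref{roots} give everything except the claim that the conormal module of $R=R_\lambda$ has no nonzero free summand.

Let $y_1,\dots,y_4$ be the standard basis of $N_0$, so that $y_3$ and $y_4$ correspond to the two blocks $\kappa$. In the presentation $R=Q/I$ on the variables $x,a,b,a',b',y_1,\dots,y_4$, the definition of $\Psi$ shows that $I$ contains
\[
c_1=aa'y_4-xay_3\quad\text{and}\quad c_2=aa'y_3-xby_1\,.
\]
In $Q$ we have
\[
a'c_1+xc_2=ay_4\cdot a'^{\,2}-by_1\cdot x^2\,.
\]
Applying a homomorphism $\theta\colon I/I^2\to R$ to this identity shows that $by_1\,\theta(x^2)$ lies in the ideal $J=(x,a',ay_4)R$.

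The element $by_1$ is the basis vector of $N_1$ indexed by the first row of $\Phi_\lambda$. The component of $J$ of degree two and weight one is $xN_0+a'N_0+k\,ay_4$. Every element of it has coordinate zero at $by_1$, because that row involves only the letter $\beta$. So $by_1\notin J$, and $\theta(x^2)$ is not a unit.

If $I/I^2$ had a nonzero free summand, we could choose $\theta$ surjective. By \ref{ss_lie}, the induced functional on $I/\m I$ would be a nonzero central element of $\pi^2(R)$, and hence a nonzero multiple of $\chi$. But $\chi$ does not vanish on $x^2$, so $\theta(x^2)$ would be a unit. This contradiction completes the proof.
\end{proof}

\begin{remark}
Suppose that $\lambda$ has multiplicative order $d$. The proof of Lemma~\ref{roots} shows that $\chi$ annihilates $\Ext_P^i(M,k)$ for $i<d$, but not for $i=d$. By Proposition~\ref{lofwall}, $\chi$ commutes with $\pi^{\leqslant d}(R_\lambda)$ but not with $\pi^{d+1}(R_\lambda)$. Thus, among algebras of length $42$ over an algebraically closed field, the first failure of centrality can occur in arbitrarily high degree.
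\end{remark}

\end{document}
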